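\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\del}{\partial}
\newcommand{\delbar}{\overline{\partial}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\id}{id}

\title[ABC-Massey products: Albanese maps, surfaces and blow-ups]
{Aeppli-Bott-Chern-Massey products:\\ Albanese maps, surfaces and blow-ups}
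\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
It is shown that a compact K\"ahler manifold has a non-vanishing triple
Aeppli-Bott-Chern-Massey product unless its holomorphic forms are a free module
over the exterior algebra of its holomorphic $1$-forms. We classify the compact
complex surfaces on which all such products vanish, and prove that the K\"ahler
ones among them are strongly formal. Further, every compact complex threefold is
shown to have an iterated blow-up with a non-vanishing product.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a compact complex manifold. If $M$ satisfies the $\del\delbar$-lemma,
for instance if it is K\"ahler, then its ordinary Massey products vanish by
\cite{DGMS}. Angella and Tomassini defined in \cite{AT} a different triple
product, which takes three Bott-Chern classes to a coset in Aeppli cohomology.
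These \emph{Aeppli-Bott-Chern-Massey products}, shortly \emph{$ABC$-Massey
products}, obstruct the \emph{strong formality} introduced by Milivojevi\'c and
Stelzig in \cite{MS}. Sferruzza and Tomassini discovered that they can survive the
$\del\delbar$-lemma: in \cite[Theorem 1.2]{ST} they constructed a threefold which
satisfies the lemma and carries a non-vanishing product. In
\cite[Theorem 1.1]{ST} they also proved, again in dimension three, that the
vanishing of these products is not closed under deformations.

The first K\"ahler examples are due to Placini, Stelzig and Zoller \cite{PSZ}. They
found non-vanishing products on K\"ahler manifolds which map onto a curve of genus
at least two, on an iterated blow-up of $\PP^3$, and on an iterated blow-up of any
complex manifold of dimension at least four. Simply connected Calabi-Yau
threefolds with such products were then given in \cite{MMS}; for complex
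parallelisable solvmanifolds see \cite{CST}. In the opposite direction, strong
formality is known for K\"ahler manifolds of dimension at least two with the
cohomology of a complete intersection, which covers the surfaces with $b_1=0$
\cite{Ste}, for toric and homogeneous K\"ahler manifolds \cite{PSZ2}, and for
hyperk\"ahler manifolds \cite{Con}. The surfaces satisfying the more restrictive
metric notions of geometric Dolbeault and $ABC$-geometric formality are classified
in \cite{Sf}.

In this paper we ask which manifolds carry a non-vanishing product. Our first
result is a criterion valid in every dimension, see Theorem \ref{thm:alb}.

\begin{thm}\label{main1}
Let $M$ be a compact K\"ahler manifold, or a manifold in Fujiki's class
$\mathcal C$, on which every triple $ABC$-Massey product vanishes. Then
$H^{\bullet,0}(M)$ is a free module over $\Lambda^\bullet H^{1,0}(M)$. In
particular, the Albanese map of $M$ is surjective, and $\chi(\cO_M)=0$ if
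$b_1(M)>0$.
\end{thm}

Thus the phenomenon found in \cite{ST} occurs on every irregular surface of
general type, and on every compact submanifold of a complex torus which is not
itself a torus. No map to a curve is needed. In dimension two we obtain a complete
answer, with no K\"ahler or minimality assumption, see Theorem \ref{thm:surf}.

\begin{thm}\label{main2}
On a compact complex surface $M$, every triple $ABC$-Massey product vanishes if and
only if one of the following holds:
\begin{enumerate}
\item[(a)] $b_1\le 1$;
\item[(b)] $b_1=2$ and $p_g=0$;
\item[(c)] $b_1=3$;
\item[(d)] $b_1=4$, $p_g=1$, and the cup product $\Lambda^4H^1(M;\C)\to H^4(M;\C)$
is non-zero.
\end{enumerate}
Moreover, $M$ is strongly formal if and only if it is in this list and $b_1$ is
even.
\end{thm}

For K\"ahler surfaces this says that the converse of Theorem \ref{main1} holds, and
that triple products are the only obstruction to strong formality. The list is
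invariant under deformations, so three is the least dimension in which the
vanishing of triple products can fail to be closed. The list is also
bimeromorphically invariant. Nothing of this kind happens in dimension three, the
case not covered by the general blow-up theorem of \cite{PSZ}, see Theorem
\ref{thm:three} and Corollary \ref{cor:bim}.

\begin{thm}\label{main3}
Every compact complex threefold acquires a non-vanishing triple $ABC$-Massey
product after blowing up five points and two rational curves. Consequently, a
compact complex manifold of positive dimension is bimeromorphic to one with a
non-vanishing triple product if and only if it is neither a curve of genus at most
one nor a surface listed in Theorem \ref{main2}.
\end{thm}

In particular, the converse of Theorem \ref{main1} fails in dimension at least
three. We do not know whether Theorem \ref{main1} holds for all manifolds
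satisfying the $\del\delbar$-lemma.

To prove Theorem \ref{main1}, we attach a Massey product to any failure of exactness
of the complex $(H^{\bullet,0}(M),\alpha\wedge\cdot)$, where $\alpha$ is a
holomorphic $1$-form. Up to conjugation, this is the derivative complex of Green
and Lazarsfeld \cite{GL}. The product is detected by an integration by parts
extending the one used for curves in \cite{PSZ}, and the passage to the Albanese
map follows an argument of Ein and Lazarsfeld \cite{EL}.

The main difficulty in Theorem \ref{main2} is the strong formality of the
non-minimal irregular surfaces in the list. We obtain it from a criterion which
reduces formality to one condition in top degree. Criteria of this type go back to
Fern\'andez and Mu\~noz \cite{FeMu}. The preprint \cite{Below}, known to us only by
its title, appears to contain a pluripotential one; we prove from scratch the
version that we need.

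For Theorem \ref{main3} we use the idea of \cite{PSZ} that a product of divisor
classes can compute a cross-ratio, see also \cite{MMS}. Our configuration consists
of two conics inside the exceptional plane of a point, and so it is available in
every threefold.

Sections \ref{sec:prel} and \ref{sec:obs} fix the notation and recall the
definitions. Section \ref{sec:crit} contains the formality criterion. Theorems
\ref{main1}, \ref{main2} and \ref{main3} are proved in sections \ref{sec:alb},
\ref{sec:surf} and \ref{sec:three}, respectively.

\section{Preliminaries}\label{sec:prel}

All manifolds are connected. Let $M$ be a compact complex manifold of dimension
$n$. We write $\cA(M)$ and $\cD(M)$ for the bicomplexes of smooth forms and of
currents, we often omit the symbol $\wedge$, and we set
$dd^c=\frac{i}{2\pi}\del\delbar$. The \emph{Bott-Chern} and \emph{Aeppli
cohomologies} of a bicomplex are
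\[
H_{BC}=\frac{\Ker\del\cap\Ker\delbar}{\im\del\delbar},\qquad
H_A=\frac{\Ker\del\delbar}{\im\del+\im\delbar}.
\]
The inclusion $\cA(M)\subset\cD(M)$ induces isomorphisms on $H_\del$, $H_{\delbar}$,
$H_{BC}$ and $H_A$, and integration gives a perfect pairing between
$H_{BC}^{p,q}(M)$ and $H_A^{n-p,n-q}(M)$, see \cite{Sch}. When $M$ satisfies the
$\del\delbar$-lemma, we identify all these cohomologies and denote them by $H(M)$.

Let $D$ be a divisor and $\delta_D$ its current of integration. By the
Poincar\'e-Lelong formula, there are an integrable function $g_D$, smooth away from
$D$, and a smooth closed $(1,1)$-form $\gamma_D$ with
\begin{equation}\label{eq:PL}
\gamma_D=\delta_D-dd^cg_D .
\end{equation}
Both can be taken with support in any prescribed neighbourhood of $D$. We extend
this notation linearly to complex combinations of divisors.

Now let $M$ be a surface, $M\to M_0$ the contraction onto a minimal model, and
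$D_1,\dots,D_k$ the irreducible contracted curves. Their intersection matrix is
negative definite, and their classes span a complement of $H^2(M_0;\C)$ in
$H^2(M;\C)$. We shall use the following classical facts, see
\cite[Chapters IV--VI]{BHPV}, \cite[Chapter II]{FM} and, for (S2),
\cite[Section 2]{Tel}.
\begin{itemize}
\item[(S1)] Holomorphic forms on $M$ are closed and $h^{1,0}=\lfloor b_1/2\rfloor$.
If $b_1$ is even, then $M$ is K\"ahler and $b^+=2p_g+1$. If $b_1$ is odd, then
$b^+=2p_g$ and the $\del\delbar$-lemma fails.
\item[(S2)] If $b_1$ is odd, the map $H^{1,1}_{BC}(M)\to H^2(M;\C)$ has
one-dimensional kernel. Its image has dimension $b^-$, and the intersection form is
negative definite on the real classes in the image.
\item[(S3)] (Castelnuovo-de Franchis) If two linearly independent holomorphic
$1$-forms have zero wedge product, then $M$ maps holomorphically onto a curve of
genus at least two.
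\item[(S4)] Either $M_0$ is a $\PP^1$-bundle over a curve, or it is of class VII, or
$c_1^2(M_0)\geq 0$ and $c_2(M_0)\ge0$.
\item[(S5)] If $b_1=3$, then $M_0$ is an elliptic fibration over an elliptic curve,
with $c_2(M_0)=0$ and $p_g=1$. Hence $b^-(M_0)=2$.
\end{itemize}

\section{Obstructions to strong formality}\label{sec:obs}

A \emph{cbba} is a unital graded-commutative $\Z^2$-graded algebra over $\C$ with
anticommuting derivations $\del,\delbar$ of square zero and of bidegrees $(1,0)$,
$(0,1)$. As in \cite{Ste}, no boundedness is assumed. A \emph{weak equivalence} is a
morphism inducing isomorphisms on $H_{BC}$ and $H_A$.

\begin{defi}[\cite{MS}]
A complex manifold $M$ is \emph{strongly formal} if a chain of weak equivalences
connects $\cA(M)$ to a cbba with $\del=\delbar=0$.
\end{defi}

\begin{defi}[\cite{AT}]
Let $\eta_1,\eta_2,\eta_3$ be closed forms of pure type on $M$ such that
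\begin{equation}\label{eq:prim}
\eta_1\eta_2=dd^cx,\qquad \eta_2\eta_3=dd^cy
\end{equation}
for some forms $x,y$ of pure type. The \emph{triple $ABC$-Massey product} is
\[
\langle\eta_1,\eta_2,\eta_3\rangle_{ABC}=[\eta_1y-x\eta_3]\in
\frac{H_A(M)}{[\eta_1]\,H_A(M)+[\eta_3]\,H_A(M)} .
\]
\end{defi}

This differs from the convention of \cite{AT,ST} by a non-zero constant factor. The
product depends only on the Bott-Chern classes of the $\eta_j$. The pull-back of a
vanishing product under a holomorphic map vanishes. A strongly formal manifold
satisfies the $\del\delbar$-lemma, and all its triple products vanish \cite{MS}.

We test products by pairing them with a fourth class, as in \cite{PSZ}.

\begin{lem}\label{lem:test}
Let $M$ be compact. The product $\langle\eta_1,\eta_2,\eta_3\rangle_{ABC}$ is
non-vanishing if and only if there is a closed form $\eta_4$ of pure type such that
$\eta_1\eta_4$ and $\eta_3\eta_4$ are $\del\delbar$-exact and
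\[
\Phi:=\int_M(\eta_1y-x\eta_3)\,\eta_4\neq0 .
\]
The number $\Phi$ depends only on the four Bott-Chern classes, and it may be
computed with any currents $x,y$ solving \eqref{eq:prim}.
\end{lem}

\begin{proof}
By duality, the annihilator of $[\eta_1]H_A(M)+[\eta_3]H_A(M)$ in $H_{BC}(M)$
consists of the classes $[\eta_4]$ with $[\eta_1\eta_4]=[\eta_3\eta_4]=0$. This gives
the equivalence, and shows that $\Phi$ depends only on the classes. If
$\eta_3\eta_4=dd^cw$ with $w$ smooth, then $\int x\eta_3\eta_4=\int\eta_1\eta_2w$ for
every current $x$ solving \eqref{eq:prim}. The same argument applies to $y$.
\end{proof}

\section{A criterion for strong formality}\label{sec:crit}

In this section we show that a sufficiently good approximation of $\cA(M)$ can be
completed to a chain of weak equivalences. A bicomplex is a bigraded module over the
exterior algebra on $\del,\delbar$. We call it \emph{contractible} if it is free, that
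is, a direct sum of squares. The following facts are standard, see \cite{Ste21} and
\cite[Section 1]{Ste}.
\begin{itemize}
\item[(B1)] Contractible bicomplexes are projective and injective, and they remain
contractible when tensored with any bicomplex. Every bicomplex is the direct sum of
a contractible one and of one with $\del\delbar=0$. In particular, it is
contractible if and only if $H_{BC}=0$.
\item[(B2)] A bounded bicomplex is a direct sum of squares and finite zigzags. It is
contractible if and only if $H_\del=H_{\delbar}=0$.
\item[(B3)] The functors $H_\del,H_{\delbar},H_{BC},H_A$ commute with directed unions.
They send short exact sequences to sequences which are exact in the middle.
\item[(B4)] Let $H$ be finite-dimensional with $\del=\delbar=0$. Every bigraded linear
map $H_A(C)\to H$ is induced by a map of bicomplexes $C\to H$. A map $C\to H$ which is
zero on $H_A$ factors through a contractible bicomplex.
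\end{itemize}
We say that $C$ is \emph{$k$-connective} if $H_\del(C)$, $H_{\delbar}(C)$ and
$H_{BC}(C)$ vanish in total degree $<k$. By (B3), this property passes to direct
summands, extensions and directed unions.

\begin{lem}\label{lem:conn}
Let $C_1$ be $k$-connective and $C_2$ be $l$-connective. Then $H_A(C_1)$ vanishes in
total degree $<k-1$, and $C_1\otimes C_2$ is $(k+l)$-connective.
\end{lem}

\begin{proof}
By (B1) we may assume $\del\delbar=0$ on $C_1$ and $C_2$. Then
$H_{BC}(C_1)=\Ker\del\cap\Ker\delbar$ contains $\im\del+\im\delbar$. It follows that
$C_1$ is zero in total degree $<k-1$, which proves the first claim, and that $\del$
and $\delbar$ are injective in total degree $k-1$. Conversely, these two properties
imply $k$-connectivity, and they pass to sub-bicomplexes. The same holds for $C_2$,
so by (B3) we may assume $C_1$ and $C_2$ finite-dimensional. The K\"unneth formula
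gives the required vanishing of $H_\del$ and $H_{\delbar}$ for $C_1\otimes C_2$. That
of $H_{BC}$ follows from (B2), because a finite zigzag with a Bott-Chern class in
total degree $j$ has $\del$- or $\delbar$-cohomology in total degree $j-1$ or $j$.
\end{proof}

Let $\square$ be the square generated in bidegree $(-1,-1)$. It contains $\C$ in
bidegree $(0,0)$, and $\square/\C$ is $(-1)$-connective. For a bicomplex $C$ we put
\[
\widehat C=C\otimes\square\supset C,\qquad \Sigma C=\widehat C/C .
\]
Thus $\widehat C$ is contractible, and $\Sigma$ lowers connectivity by at most one. We
write $\Lambda C=\bigoplus_j\Lambda^jC$ for the free cbba on $C$. Each $\Lambda^jC$ is
a direct summand of $C^{\otimes j}$.

\begin{prop}\label{prop:crit}
Let $M$ be a compact complex manifold of dimension $n$ satisfying the
$\del\delbar$-lemma, and let $H=H(M)$ with zero differentials. Suppose that there are
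morphisms of cbbas $f\colon B\to\cA(M)$, $g\colon B\to H$ and a map of bicomplexes
$\sigma\colon H\to B$ with $\sigma(1)=1$, such that
\begin{enumerate}
\item[(i)] $g\sigma=\id$, and $f\sigma(h)$ represents $h$ for every $h\in H$;
\item[(ii)] $Z=\Ker g$ is $(n+2)$-connective;
\item[(iii)] $\int_Mf(z)=0$ for every $z\in Z^{n,n}$ with $\del\delbar z=0$.
\end{enumerate}
Then $M$ is strongly formal.
\end{prop}

\begin{proof}
We shall embed $B$ in a cbba $B_1$ and extend $f,g$ to morphisms $f_1,g_1$, so that
(i)--(iii) still hold and $Z$ lies in a contractible sub-bicomplex of
$Z_1=\Ker g_1$. This suffices. Indeed, by iterating and taking the union we obtain
$B_\infty=\sigma H\oplus Z_\infty$ with $H_{BC}(Z_\infty)=0$. Then $Z_\infty$ is
contractible, and $\cA(M)\leftarrow B_\infty\to H$ are weak equivalences.

\smallskip\noindent
\emph{Step 1: $f|_Z$ extends to a map of bicomplexes $u\colon\widehat Z\to\cA(M)$.}
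Let $z\in Z$ satisfy $\del\delbar z=0$. For $h\in H$ of complementary bidegree,
$\sigma(h)z$ lies in $Z^{n,n}$ and is $\del\delbar$-closed, so
$\int f\sigma(h)\,f(z)=0$. By duality, $f|_Z$ is zero on $H_A$. Now $\cA(M)$ is the
direct sum of $f\sigma(H)$ and a contractible bicomplex. By (B4), $f|_Z$ factors
through a contractible bicomplex, which is injective. Hence $f|_Z$ extends.

\smallskip\noindent
\emph{Step 2: construction of $B_1$.} Set $B_1=B\otimes_{\Lambda Z}\Lambda\widehat Z$.
Define $f_1$ by $f$ and $u$, and define $g_1$ by $g$ and the zero map on $\widehat Z$.
Then (i) holds and $Z\subset\widehat Z\subset Z_1$. The sub-bicomplexes
$F_j=B\cdot\Lambda^{\le j}\widehat Z$ exhaust $B_1$, with
\[
F_0=B,\qquad F_j/F_{j-1}\simeq B\otimes\Lambda^j\Sigma Z .
\]
Since $B=\sigma H\oplus Z$, the bicomplex $B$ is $0$-connective and $B/\C$ is
$1$-connective. Moreover, $\Sigma Z$ is $(n+1)$-connective. By Lemma \ref{lem:conn},
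$B_1/F_1$ is $(2n+2)$-connective, and
$F_1/(B+\widehat Z)\simeq(B/\C)\otimes\Sigma Z$ is $(n+2)$-connective. As
$Z_1/\widehat Z\simeq B_1/(B+\widehat Z)$, condition (ii) holds for $Z_1$.

\smallskip\noindent
\emph{Step 3: $u$ can be chosen so that \textup{(iii)} holds for $Z_1$.} Put
$Z'=Z_1\cap F_1$. Then $Z_1/Z'\simeq B_1/F_1$ has $H_A^{n,n}=0$ by Lemma
\ref{lem:conn}, so $H_A^{n,n}(Z')\to H_A^{n,n}(Z_1)$ is onto. It is therefore enough
to make the functional $\lambda=\int f_1$ vanish on $H_A^{n,n}(Z')$. Consider the
exact sequence
\[
0\to Z\to Z'\to B\otimes\Sigma Z\to0 .
\]
By (iii) and (B3), $\lambda$ is the pull-back of a functional $o$ on
$H_A^{n,n}(B\otimes\Sigma Z)$. The summand $Z\otimes\Sigma Z$ is $(2n+3)$-connective,
so
\[
H_A^{n,n}(B\otimes\Sigma Z)=\bigl(\sigma H\otimes H_A(\Sigma Z)\bigr)^{n,n}.
\]
By Poincar\'e duality and (B4), there is a map of bicomplexes $v\colon\Sigma Z\to H$
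with $o(\sigma(h)\otimes s)=\int h\,v(s)$ for all $h\in H$ and $s\in H_A(\Sigma Z)$.
Subtract from $u$ the composite of $\widehat Z\to\Sigma Z$ with $f\sigma v$. The
result still extends $f|_Z$. On $F_1$, the map $f_1$ changes by the pull-back of
$b\otimes s\mapsto-f(b)\,f\sigma v(s)$. Thus $\lambda$ changes by the pull-back of
$-o$, and it becomes zero.
\end{proof}

\section{$ABC$-Massey products and the Albanese map}\label{sec:alb}

In this section we prove Theorem \ref{main1} in the following more precise form.

\begin{thm}\label{thm:alb}
Let $M$ be a compact complex manifold in Fujiki's class $\mathcal C$ on which every
triple $ABC$-Massey product vanishes, and let $q=h^{1,0}(M)$. Then:
\begin{enumerate}
\item the complex $(H^{\bullet,0}(M),\alpha\wedge\cdot)$ is exact for every non-zero
$\alpha\in H^{1,0}(M)$;
\item the Albanese map of $M$ is surjective, and $\chi(\cO_M)=0$ if $q>0$;
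\item $H^{\bullet,0}(M)$ is a free $\Lambda^\bullet H^{1,0}(M)$-module, so that
$(1+t)^q$ divides $\sum_ph^{p,0}t^p$.
\end{enumerate}
\end{thm}

The products that we need come from the next lemma.

\begin{lem}\label{lem:key}
Let $(M,\omega)$ be a compact K\"ahler manifold of dimension $n$, and let
$\alpha\ne0$ be a holomorphic $1$-form. Suppose that
$(H^{\bullet,0}(M),\alpha\wedge\cdot)$ is not exact in degree $p$. Then there is a
holomorphic $p$-form $\beta$ such that $\langle\beta,\ov\alpha,\ov\beta\rangle_{ABC}$
is defined and does not vanish.
\end{lem}

\begin{proof}
Clearly $1\le p\le n$. The formula
$(\xi,\zeta)=i^{p^2}\int\xi\,\ov\zeta\,\omega^{n-p}$ defines a positive definite
Hermitian product on smooth $(p,0)$-forms. By assumption, there is a non-zero
$\beta\in H^{p,0}(M)$ with
\[
\alpha\beta=0,\qquad \beta\perp\alpha\wedge H^{p-1,0}(M).
\]
The first equality holds pointwise, since $\alpha\beta$ is a holomorphic form.

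We claim that $[\beta\ov\alpha]=0$ in $H^{p,1}(M)$. The orthogonality gives
$\int\beta\,\ov\alpha\,\ov\zeta\,\omega^{n-p}=0$ for all $\zeta\in H^{p-1,0}(M)$. By
Serre duality, $[\beta\ov\alpha]\,[\omega]^{n-p}=0$. If $p=n$, this is the claim. If
$p<n$, it says that $[\beta\ov\alpha]$ is primitive. Since $\alpha\beta=0$, we have
\[
\int_M(\beta\ov\alpha)\wedge\ov{(\beta\ov\alpha)}\wedge\omega^{n-p-1}=0,
\]
and the claim follows from the Hodge-Riemann relations.

Write $\beta\ov\alpha=dd^cx$ with $x$ of type $(p-1,0)$. As $\ov\alpha\,\ov\beta=0$,
the product $\langle\beta,\ov\alpha,\ov\beta\rangle_{ABC}$ is defined, and we may take
$y=0$. We apply Lemma \ref{lem:test} with $\eta_4=\alpha\,\omega^{n-p}$. This is
allowed, because $\beta\eta_4=0$ and $\ov\beta\eta_4=dd^c(\ov x\,\omega^{n-p})$. By
Stokes' theorem,
\[
\Phi=-\int_Mx\wedge dd^c\ov x\wedge\omega^{n-p}=c\,(\del x,\del x)
\]
with a constant $c\neq0$. Finally, $\beta\wedge\ov\alpha$ is non-zero wherever both
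factors are non-zero, since they have types $(p,0)$ and $(0,1)$. Hence $\del x\ne0$
and $\Phi\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:alb}]
(1) Let $\mu\colon M'\to M$ be a modification with $M'$ K\"ahler. Then $\mu^*$ is
bijective on holomorphic forms, and it is injective on $H_{BC}$ because
$\mu_*\mu^*=\id$. If the complex were not exact, the product on $M'$ given by Lemma
\ref{lem:key} would therefore be the pull-back of a product defined on $M$. That
product could not vanish.

(2) If $q>0$, then (1) gives $\chi(\cO_M)=\sum(-1)^ph^{p,0}=0$. Suppose that the
Albanese map has generic rank $r<q$, and let $m\in M$ be a point where its rank is
$r$. Choose holomorphic $1$-forms $\alpha_1,\dots,\alpha_r$ which are independent at
$m$, and a holomorphic $1$-form $\alpha\neq0$ which vanishes at $m$. Put
$\beta=\alpha_1\cdots\alpha_r$. Any $r+1$ holomorphic $1$-forms are pointwise
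dependent, so $\alpha\beta=0$. By (1), $\beta=\alpha\zeta$ for some holomorphic form
$\zeta$. This contradicts $\beta(m)\ne0$.

(3) A finitely generated graded module $N$ over a complex exterior algebra
$\Lambda V$ is free if and only if $(N,v\cdot)$ is exact for every non-zero $v\in V$,
see \cite[Section 3]{AAH}. So (3) follows from (1).
\end{proof}

\begin{cor}
For a compact complex submanifold $M$ of a complex torus, the following are
equivalent: $M$ is strongly formal; all triple $ABC$-Massey products on $M$ vanish;
$M$ is a torus.
\end{cor}

\begin{proof}
The inclusion of $M$ factors through its Albanese map, which is therefore an
embedding. If all products vanish, this map is also onto, so $M$ is a torus. A torus
is strongly formal, because the inclusion of its constant forms is a weak
equivalence.
\end{proof}

\section{$ABC$-Massey products on surfaces}\label{sec:surf}

In this section we classify the surfaces without non-vanishing products. We keep the
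notation $M\to M_0$ and $D_1,\dots,D_k$ of section \ref{sec:prel}. A form of positive
degree pulled back from $M_0$ restricts to zero on each $D_j$. In particular,
\begin{equation}\label{eq:kill}
\theta\wedge\delta_{D_j}=0\quad\text{for every holomorphic or antiholomorphic
$1$-form $\theta$.}
\end{equation}

\begin{thm}\label{thm:surf}
For a compact complex surface $M$, consider the statements:
\begin{enumerate}
\item every triple $ABC$-Massey product on $M$ vanishes;
\item $M$ satisfies one of the conditions \textup{(a)--(d)} of Theorem \ref{main2};
\item $M$ is strongly formal.
\end{enumerate}
Then \textup{(1)} and \textup{(2)} are equivalent, and \textup{(3)} holds if and only
if they hold and $b_1$ is even.
\end{thm}

We begin with the K\"ahler case. Let $V=H^1(M)$, viewed as the space spanned by the
holomorphic and antiholomorphic $1$-forms, with zero differentials. Set
\[
R=\Lambda V\ \subset\ W=\Lambda\widehat V .
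\]
Then $\cA(M)$, $\cD(M)$, $H(M)$ and $W$ are $R$-modules, compatibly with $\del$ and
$\delbar$. We have $W=\C\oplus W^+$, where $W^+=\bigoplus_{j\ge1}\Lambda^j\widehat V$
is contractible. Let $\varepsilon\colon W\to\C$ be the projection.

\begin{lem}\label{lem:lift}
Let $M$ be a K\"ahler surface and $D=D_j$. There is an $R$-linear map of bicomplexes
$W\to\cA(M)$, of bidegree $(1,1)$, which sends $1$ to a representative of $[D]$.
\end{lem}

\begin{proof}
By \eqref{eq:kill}, the map $\psi\colon W\to\cD(M)$, $w\mapsto\varepsilon(w)\delta_D$,
is $R$-linear. Let $Q$ be the tensor product of $\cD(M)$ with the square generated in
bidegree $(0,0)$. It is an $R$-module, contractible as a bicomplex, and it maps onto
$\cD(M)$. The resulting surjection $\rho\colon\cA(M)\oplus Q\to\cD(M)$ is an
isomorphism on $H_\del$ and $H_{\delbar}$. By (B2), its kernel is contractible. Hence
$\rho$ is, as a map of bicomplexes, a projection with injective kernel.

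We lift $\psi$ through $\rho$ by induction on the submodules
$W_l=R\cdot\Lambda^{\le l}\widehat V$, starting with $W_{-1}=0$. The $R$-module $W_l$
is obtained from $W_{l-1}$ by freely adjoining the bicomplex $\Lambda^l\widehat V$
along its sub-bicomplex $V\cdot\Lambda^{l-1}\widehat V$. So it is enough to extend a
lift from this sub-bicomplex to $\Lambda^l\widehat V$ as a map of bicomplexes. This is
possible by the description of $\rho$.

The component in $\cA(M)$ of the lift is the required map. Indeed, the component in
$Q$ of the image of $1$ is closed, hence $\del\delbar$-exact.
\end{proof}

\begin{lem}\label{lem:formal}
If $b_1$ is even and one of \textup{(a)}, \textup{(b)}, \textup{(d)} holds, then $M$ is
strongly formal.
\end{lem}

\begin{proof}
We apply Proposition \ref{prop:crit} with $n=2$ and $H=H(M)$. If $b_1=0$, take
$B=\Lambda H^2(M)$ with zero differentials. Let $g$ be the natural surjection,
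$\sigma$ a bigraded section, and $f$ the morphism given by a choice of
representatives. Then $\Ker g$ lies in total degree $\ge4$, and (i)--(iii) are clear.
This case is due to Stelzig \cite{Ste}.

In cases (b) and (d) we have $\chi(\cO_M)=0$, so $c_2(M_0)=0$ by (S4) and Noether's
formula. Hence $b_2(M_0)=2$ in case (b), and $b_2(M_0)=6$ in case (d). In case (b),
let $\kappa$ be the pull-back of a K\"ahler form of $M_0$ and let $U'=\C[\kappa]$. In
case (d), let $U'=0$. The map $R\oplus(R\otimes U')\to H(M_0)$ is injective, because
it is non-zero on the one-dimensional top degree part of the source, which every
non-zero submodule contains once we view the source as $R$ or $R[\kappa]/(\kappa^2)$.
By counting dimensions, it is bijective. Let $U$ be the span of the classes $[D_j]$.
Then, as $R$-modules,
\[
H=R\oplus(R\otimes U')\oplus U,\qquad V\cdot U=0 .
\]
Set
\[
P=(R\otimes U')\oplus(W\otimes U),\qquad B=\bigoplus_{j\ge0}\Sym^j_RP .
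\]
The form $\kappa$ and Lemma \ref{lem:lift} define an $R$-linear map $P\to\cA(M)$, and
$\varepsilon$ defines an $R$-linear map $P\to H$. Let $f$ and $g$ be the induced
morphisms of cbbas, and let $\sigma\colon H\to R\oplus P$ be the inclusion, with
$U=1\otimes U$. Then (i) holds, and
\[
\Ker g\simeq B/\sigma H\simeq(W^+\otimes U)\oplus\bigoplus_{j\ge2}\Sym^j_RP .
\]

The bicomplex $\Sym^j_RP$ is a direct summand of the $j$-th tensor power of $P$ over
$R$. This power is a direct sum of copies of the tensor powers $W^{\otimes_Rl}$,
$0\le l\le j$, shifted by $(j,j)$. Here $W^{\otimes_R0}=R$. Since $\widehat V$ is
injective, the pushout $\widehat V\oplus_V\widehat V$ is isomorphic to
$\widehat V\oplus\Sigma V$. Therefore
\begin{equation}\label{eq:tensor}
W^{\otimes_Rl}\simeq W\otimes\Lambda\bigl((\Sigma V)^{\oplus(l-1)}\bigr)
\qquad(l\ge1).
\end{equation}
As $V$ is $1$-connective, $\Sigma V$ is $0$-connective, and so are all the
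$W^{\otimes_Rl}$. Thus $\Sym^j_RP$ is $2j$-connective, and (ii) follows.

For (iii), it suffices to show that $\int f=\int g$ on $H_A^{2,2}(B)$. On $R\oplus P$
this follows from (i). The summands with $j\ge3$ have $H_A^{2,2}=0$ by Lemma
\ref{lem:conn}. It remains to consider $j=2$. The bicomplex $\Sigma V$ lies in total
degrees $-1$ and $0$, and its part of degree $0$ is spanned by closed elements of the
form $\del s$ or $\delbar s$. So, for $m\ge1$, every element of total degree $0$ in
$\Lambda^m\Sigma V$ lies in $\im\del+\im\delbar$. By \eqref{eq:tensor},
$H_A^{0,0}(W^{\otimes_Rl})=\C\cdot1$ for $l=0,1,2$. Hence $H_A^{2,2}(\Sym^2_RP)$ is
spanned by the products $\sigma(h)\sigma(h')$ with $h,h'\in U\oplus U'$. On such a
product, both $\int f$ and $\int g$ equal $\int hh'$.
\end{proof}

We turn to the surfaces with $b_1=3$. Their Bott-Chern classes of low degree look like
those of a blown-up Kodaira surface.

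\begin{lem}\label{lem:b3}
Let $b_1=3$, and let $\alpha$ and $\Omega$ span the holomorphic $1$-forms and
$2$-forms on $M$. Then:
\begin{enumerate}
\item $\alpha\ov\alpha$, $\Omega\ov\alpha$ and $\alpha\ov\Omega$ are not
$\del\delbar$-exact;
\item if $u\in H_{BC}^{1,1}(M)$ satisfies $[\alpha]u=[\ov\alpha]u=0$, then $u$ is a
linear combination of $[\alpha\ov\alpha]$ and the classes $[D_j]$.
\end{enumerate}
\end{lem}

\begin{proof}
We first work on $M_0$. By (S5), we may write $\alpha=\pi^*dz$, where
$\pi\colon M_0\to S$ is an elliptic fibration over an elliptic curve. The real form
$i\alpha\ov\alpha$ is not $\del\delbar$-exact, by the maximum principle. It has square
zero, so it is $d$-exact by (S2), and its class spans the kernel in (S2). Write
$i\alpha\ov\alpha=d(\psi+\ov\psi)$ with $\psi$ of type $(1,0)$. Then $\del\psi=0$, so
$d\psi$ is a $d$-exact $(1,1)$-form, and $d\psi=c\,\alpha\ov\alpha+\delbar\del h$ for a
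constant $c$ and a function $h$. We have $c\ne0$, since otherwise $i\alpha\ov\alpha$
would be $\del\delbar$-exact. Thus $\varphi=(\psi-\del h)/c$ is a $(1,0)$-form with
\[
d\varphi=\alpha\ov\alpha .
\]

We claim that $\alpha\varphi\ne0$. Otherwise, over the regular values of $\pi$, we can
write $\varphi=h_1\alpha$ with $h_1$ smooth, and $(dh_1+\ov\alpha)\wedge\alpha=0$. So
$h_1$ is constant on the fibres, say $h_1=\pi^*v$, and $\delbar v=-d\ov z$. Let $z=0$
be a critical value. On a disc transverse to the reduced fibre at a general point we
have $z=w^m$ for some $m\geq1$. Since $\varphi$ is bounded there,
$v=O(|z|^{-1+1/m})$. Hence the holomorphic function $v+\ov z$ extends across $0$. It
follows that $d\ov z$ is $\delbar$-exact on $S$, which is absurd.

We now pull back to $M$. The form $\alpha\varphi$ is closed and non-zero, so we may
take $\Omega=\alpha\varphi$. In particular,
\begin{equation}\label{eq:vol}
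\int_M\alpha\,\varphi\,\ov\alpha\,\ov\varphi\neq0 .
\end{equation}
The forms $\alpha\ov\varphi$ and $\varphi\ov\alpha$ are closed, while $\varphi$,
$\ov\varphi$ and $\varphi\ov\varphi$ are $\del\delbar$-closed. Pairing
$\Omega\ov\alpha$ with $\ov\varphi$, and conjugating, we obtain (1).

By (S2) and (S5), $\dim H_{BC}^{1,1}(M)=3+k$. The classes of $\alpha\ov\alpha$,
$\alpha\ov\varphi$, $\varphi\ov\alpha$, $\gamma_{D_1},\dots,\gamma_{D_k}$ form a
basis. Indeed, by \eqref{eq:vol} their pairing with $\varphi\ov\varphi$,
$\varphi\ov\alpha$, $\alpha\ov\varphi$, $\gamma_{D_1},\dots,\gamma_{D_k}$ is
non-degenerate. If $[\alpha]u=0$, then $\int\alpha\,u\,\ov\varphi=0$, so the
coefficient of $\varphi\ov\alpha$ in $u$ is zero. In the same way, $[\ov\alpha]u=0$
forces the coefficient of $\alpha\ov\varphi$ to be zero. This proves (2).
\end{proof}

\begin{lem}\label{lem:odd}
If $b_1=1$ or $b_1=3$, then every triple $ABC$-Massey product on $M$ vanishes.
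\end{lem}

\begin{proof}
Suppose not, and take $\eta_1,\dots,\eta_4$ as in Lemma \ref{lem:test}, with
$\Phi\ne0$. Place these forms on a cycle of length four. Their Bott-Chern classes are
non-zero, adjacent classes have zero product, and the bidegrees add up to $(3,3)$. So
none of the forms has degree $0$, and at least two of them have degree $1$. If $b_1=1$,
this contradicts $H_{BC}^{1,0}(M)=H_{BC}^{0,1}(M)=0$.

Let $b_1=3$. After rescaling, each form of degree $1$ equals $\alpha$ or $\ov\alpha$.
Suppose that $\alpha$ occurs twice. The other two forms have total bidegree $(1,3)$,
so one of them is a multiple of $\ov\alpha$ or of $\ov\Omega$. It is adjacent to a copy
of $\alpha$, which contradicts Lemma \ref{lem:b3}(1). Likewise, $\ov\alpha$ does not
occur twice. Hence $\alpha$ and $\ov\alpha$ occur once each, and they are in opposite
positions. The other two forms $u,u'$ have degree $2$ and are adjacent to both of them.
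By Lemma \ref{lem:b3}, they have type $(1,1)$, and we may assume
\[
u=s\,\alpha\ov\alpha+\gamma_D,\qquad u'=s'\alpha\ov\alpha+\gamma_{D'},
\]
where $s,s'\in\C$ and $D,D'$ are complex combinations of the $D_j$. For
$\theta\in\{\alpha,\ov\alpha\}$, equations \eqref{eq:PL} and \eqref{eq:kill} give
\[
\theta u=dd^c(-g_D\,\theta),\qquad \theta u'=dd^c(-g_{D'}\theta).
\]
We compute $\Phi$ with these primitives. If
$(\eta_1,\eta_2,\eta_3)=(\theta,u,\ov\theta)$, then $\eta_1y-x\eta_3=0$. If
$(\eta_1,\eta_2,\eta_3,\eta_4)=(u,\theta,u',\ov\theta)$, then
\[
\Phi=\pm\int_M(g_D\gamma_{D'}-g_{D'}\gamma_D)\,\alpha\ov\alpha .
\]
Choose disjoint small balls in $M_0$ around the images of the $D_j$, and take $g_D$ and
$g_{D'}$ with support in the preimage of their union. There $\alpha=dz$, where $z$ is
holomorphic and vanishes on all the $D_j$. So $\alpha\ov\alpha$ is a constant multiple
of $dd^c|z|^2$, and
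\[
\int g_D\,\gamma_{D'}\,dd^c|z|^2=\int|z|^2(\delta_D-\gamma_D)\,\gamma_{D'}
=-\int|z|^2\gamma_D\gamma_{D'} .
\]
The last expression is symmetric in $D$ and $D'$. Thus $\Phi=0$ in both cases, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:surf}]
Statement (3) implies (1) and the $\del\delbar$-lemma, hence also that $b_1$ is even.
By Lemmas \ref{lem:formal} and \ref{lem:odd}, (2) implies (3) for even $b_1$, and (2)
implies (1) in all cases. It remains to show that (1) implies (2).

Let $b_1=2q>0$. By Theorem \ref{thm:alb}, the Albanese map is onto, so $q\le2$, and
$1-q+p_g=0$. If $q=1$, we are in case (b). If $q=2$, the Albanese map has non-zero
degree, and we are in case (d).

It remains to exclude odd $b_1\ge5$. In this case there are linearly independent
holomorphic $1$-forms $\alpha_1,\alpha_2$. By (S2), $i\alpha_1\ov{\alpha_1}$ is
$d$-exact. So $\int\alpha_1\alpha_2\ov{\alpha_1\alpha_2}=0$, that is,
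$\alpha_1\alpha_2=0$. By (S3), there is a surjection $\pi\colon M\to S$ onto a curve of
genus at least two. We conclude as in \cite{PSZ}. Lemma \ref{lem:key} gives a non-zero
product $\langle\beta,\ov\alpha,\ov\beta\rangle_{ABC}\in H_A^{0,1}(S)/\C[\ov\beta]$. Its
pull-back lies in $H_A^{0,1}(M)/\C[\pi^*\ov\beta]$. Every class in $H_A^{0,1}(S)$ is
represented by an antiholomorphic form, and a non-zero closed $(0,1)$-form on $M$ is not
$\delbar$-exact, by the maximum principle. Hence $\pi^*$ is injective on $H_A^{0,1}$, and
the pulled back product does not vanish.
\end{proof}

\begin{cor}\label{cor:def}
For compact complex surfaces, strong formality and the vanishing of all triple
$ABC$-Massey products depend only on the oriented homotopy type. Both properties are
invariant under holomorphic deformations and under bimeromorphic maps.
\end{cor}

\begin{proof}
By (S1), conditions (a)--(d) involve only $b_1$, $b^+$ and the cup product of classes
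of degree one. None of these changes under the blow-up of a point.
\end{proof}

\section{Blow-ups create $ABC$-Massey products on threefolds}\label{sec:three}

In this section we prove the first part of Theorem \ref{main3} by a construction which
takes place over a single point.

\begin{thm}\label{thm:three}
Let $M$ be a compact complex threefold and $m\in M$. There is a modification $Y\to M$,
obtained by blowing up five points and two smooth rational curves, all lying over $m$,
such that $Y$ has a non-vanishing triple $ABC$-Massey product of divisor classes.
\end{thm}

First blow up $m$, and let $\Pi\simeq\PP^2$ be the exceptional divisor. Choose four
points $P_1,\dots,P_4\in\Pi$, no three of them collinear, and two distinct smooth
conics through them. Blow up the four points. Call the resulting threefold $Y_1$ and
the new exceptional divisors $G_1,\dots,G_4$. The strict transforms $C,C'$ of the conics
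are disjoint fibres of a conic bundle $\tilde\Pi\to\PP^1$ on the strict transform of
$\Pi$. Each of them meets each $G_j$ transversally in one point. Since $C$ has
self-intersection zero in $\tilde\Pi$, we have
\[
\deg N_{C/Y_1}=\tilde\Pi\cdot C=-2-4=-6,
\]
and the same holds for $C'$. Finally, let $\mu\colon Y\to Y_1$ be the blow-up of
$C\cup C'$, with exceptional divisors $E$ and $E'$.

We choose the data \eqref{eq:PL} for the $G_j$ on $Y_1$, with pairwise disjoint
supports, and pull them back to $Y$. We also choose disjoint supports for $E$ and $E'$.
Set
\[
\eta_1=\gamma_{G_1}-\gamma_{G_2},\quad
\eta_2=\gamma_{G_3}-\gamma_{G_4},\quad
\eta_3=\gamma_E+\gamma_{E'}+6\gamma_{G_1},\quad
\eta_4=\gamma_E-\gamma_{E'} .
\]
The form $\gamma_E$ has integral $-1$ on the fibres of $E\to C$. Hence, for every smooth
$(1,1)$-form $w$ on $C$,
\begin{equation}\label{eq:fibre}
\int_E\gamma_E\,\mu^*w=-\int_Cw ,
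\end{equation}
and similarly for $E'$.

\begin{lem}\label{lem:cycle}
We have $\eta_1\eta_2=0$, and $\eta_2\eta_3$, $\eta_1\eta_4$, $\eta_3\eta_4$ are
$\del\delbar$-exact.
\end{lem}

\begin{proof}
The forms $\eta_1$ and $\eta_2$ have disjoint supports. Let $p_j$ be the point
$C\cap G_j$, and let $t$ be a coordinate on $C\simeq\PP^1$ with its zero at $p_3$ and its
pole at $p_4$. The function
\[
u=\log|t|^2-(g_{G_3}-g_{G_4})|_C
\]
satisfies $dd^cu=\eta_2|_C$, and so it is smooth. Define $u'$ on $C'$ in the same way.
By \eqref{eq:PL} and $\eta_2\gamma_{G_1}=0$, the current
\begin{equation}\label{eq:y}
y=(\mu^*u)\,\delta_E+(\mu^*u')\,\delta_{E'}-(g_E+g_{E'})\,\eta_2
\end{equation}
satisfies $dd^cy=\eta_2\eta_3$. The form $\eta_1\eta_4$ is treated in the same way.

For $\eta_3\eta_4$ we use duality and the blow-up formula \cite{SteBl}, which gives
\[
H_A^{1,1}(Y)=\mu^*H_A^{1,1}(Y_1)\oplus\C[E]\oplus\C[E'] .
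\]
Let $w$ be a $\del\delbar$-closed $(1,1)$-form on $Y_1$. The product $\gamma_{G_1}w$
restricts to zero on $C$ and on $C'$, so \eqref{eq:fibre} gives
\[
\int_Y\eta_3\eta_4\,\mu^*w=-\int_Cw+\int_{C'}w .
\]
This is zero, because $C-C'$ is the divisor of a meromorphic function on $\tilde\Pi$.
Moreover, $E^3=-\deg N_{C/Y_1}=6$, and $E^2\cdot\mu^*G_1=-1$ by \eqref{eq:fibre}. Thus
$\int\eta_3\eta_4\gamma_E=6-6=0$, and likewise $\int\eta_3\eta_4\gamma_{E'}=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
By Lemma \ref{lem:cycle}, we can apply Lemma \ref{lem:test} with $x=0$ and with $y$ as in
\eqref{eq:y}. Using $\eta_1\eta_2=0$ and \eqref{eq:fibre}, we find
\[
\Phi=\int_Y\eta_1\,y\,\eta_4=-\int_Cu\,\eta_1+\int_{C'}u'\eta_1 .
\]
On the support of $g_{G_1}-g_{G_2}$, the function $u$ is harmonic and equals
$\log|t|^2$. By \eqref{eq:PL}, therefore,
\[
\int_Cu\,\eta_1=u(p_1)-u(p_2)=2\log|\chi(C)|,\qquad \chi(C):=t(p_1)/t(p_2).
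\]
So $\Phi=2\log|\chi(C')/\chi(C)|$.

The number $\chi(C)$ is the cross-ratio of $P_1,\dots,P_4$ on the conic. Projecting from
$P_1$, we see that it is also the cross-ratio of four lines through $P_1$: the tangent to
the conic and the three lines $P_1P_j$. As the conic varies among the smooth members of
the pencil, the tangent runs over all the lines through $P_1$ other than these three.
Hence $\chi(C)$ takes every value in $\C\setminus\{0,1\}$. Choosing the conics with
$|\chi(C)|\ne|\chi(C')|$, we obtain $\langle\eta_1,\eta_2,\eta_3\rangle_{ABC}\ne0$.
\end{proof}

\begin{cor}\label{cor:bim}
Let $M$ be a compact complex manifold of dimension $n\ge1$. All triple $ABC$-Massey
products vanish on every compact complex manifold bimeromorphic to $M$ if and only if $M$
is a curve of genus at most one or a surface listed in Theorem \ref{main2}.
\end{cor}

\begin{proof}
The curves of genus at most one are strongly formal, since their invariant harmonic forms
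are a subalgebra. The other curves carry a non-vanishing product, by \cite{PSZ} or by Lemma
\ref{lem:key}. For $n=2$, apply Theorem \ref{thm:surf} and Corollary \ref{cor:def}. For
$n=3$, apply Theorem \ref{thm:three}. For $n\ge4$, it is proved in \cite{PSZ} that a finite
sequence of blow-ups of points and lines produces a non-vanishing triple product.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AT} D. Angella, A. Tomassini, On Bott-Chern cohomology and formality,
\emph{J. Geom. Phys.} 93 (2015), 52--61.

\bibitem{AAH} A. Aramova, L. Avramov, J. Herzog, Resolutions of monomial ideals and
cohomology over exterior algebras, \emph{Trans. Amer. Math. Soc.} 352 (2000), 579--594.

\bibitem{BHPV} W. Barth, K. Hulek, C. Peters, A. Van de Ven, \emph{Compact complex
surfaces}, 2nd ed., Springer, 2004.

\bibitem{CST} N. Cesarino, T. Sferruzza, A. Tomassini, Non-trivial ABC-Massey products on
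compact complex parallelisable manifolds, arXiv:2609.11597.

\bibitem{Con} A. P. Contr\`o, Multicomplexes in action: strong formality of compact
hyperk\"ahler manifolds, arXiv:2610.40639.

\bibitem{DGMS} P. Deligne, P. Griffiths, J. Morgan, D. Sullivan, Real homotopy theory of
K\"ahler manifolds, \emph{Invent. Math.} 29 (1975), 245--274.

\bibitem{EL} L. Ein, R. Lazarsfeld, Singularities of theta divisors and the birational
geometry of irregular varieties, \emph{J. Amer. Math. Soc.} 10 (1997), 243--258.

\bibitem{FeMu} M. Fern\'andez, V. Mu\~noz, Formality of Donaldson submanifolds,
\emph{Math. Z.} 250 (2005), 149--175.

\bibitem{FM} R. Friedman, J. Morgan, \emph{Smooth four-manifolds and complex surfaces},
Springer, 1994.

\bibitem{GL} M. Green, R. Lazarsfeld, Deformation theory, generic vanishing theorems, and
some conjectures of Enriques, Catanese and Beauville, \emph{Invent. Math.} 90 (1987),
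389--407.

\bibitem{MMS} L. Mart\'in-Merch\'an, J. Stelzig, Holomorphic linking numbers, ABC Massey
products, and Calabi-Yau 3-folds, arXiv:2512.02187.

\bibitem{MS} A. Milivojevi\'c, J. Stelzig, Bigraded notions of formality and
Aeppli-Bott-Chern-Massey products, \emph{Comm. Anal. Geom.} 32 (2024), 2901--2933.

\bibitem{PSZ} G. Placini, J. Stelzig, L. Zoller, Nontrivial Massey products on compact
K\"ahler manifolds, arXiv:2404.09867.

\bibitem{PSZ2} G. Placini, J. Stelzig, L. Zoller, Strong formality of toric and homogeneous
compact K\"ahler manifolds, preprint, 2025.

\bibitem{Sch} M. Schweitzer, Autour de la cohomologie de Bott-Chern, arXiv:0709.3528.

\bibitem{Sf} T. Sferruzza, Geometrically formal Hermitian metrics on compact complex
surfaces, arXiv:2611.19531.

\bibitem{ST} T. Sferruzza, A. Tomassini, Dolbeault and Bott-Chern formalities: deformations
and $\del\delbar$-lemma, arXiv:2112.13010.

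\bibitem{Ste21} J. Stelzig, On the structure of double complexes, \emph{J. London Math.
Soc.} 104 (2021), 956--988.

\bibitem{SteBl} J. Stelzig, The double complex of a blow-up, \emph{Int. Math. Res. Not.}
(2021), 10731--10744.

\bibitem{Ste} J. Stelzig, Pluripotential homotopy theory, \emph{Adv. Math.} 460 (2025).

\bibitem{Tel} A. Teleman, The pseudo-effective cone of a non-K\"ahlerian surface and
applications, \emph{Math. Ann.} 335 (2006), 965--989.

\bibitem{Below} \emph{Strong formality below middle degree implies strong formality},
preprint, 2026, as cited in \cite{Con}.

\end{thebibliography}

\end{document}
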